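\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,bm,mathtools,fullpage,hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bo}[1]{\bm{#1}}
\DeclareMathOperator{\val}{\mathsf{val}}
\DeclareMathOperator{\lc}{\mathsf{lc}}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
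\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Tropical spectrahedra without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tropical spectrahedra are the images of nonarchimedean spectrahedra under the valuation. Allamigeon, Gaubert, and Skomra described them by tropical minors of order at most $2$ when the defining matrices are generic, and asked for a characterization in general. We replace their genericity hypothesis by a necessary and sufficient condition. With no assumption on the matrices, we show that a regular set is a tropical spectrahedron exactly when it is a tropical Metzler spectrahedron, and that this is decidable. Finally, we prove that no effective characterization covers all sets: in some fixed dimension, it is undecidable whether a rational convex polytope is a tropical spectrahedron.
\end{abstract}

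\maketitle

\section{Introduction}

A spectrahedron is the solution set of a linear matrix inequality
\[
\bo Q^{(0)}+\bo x_1\bo Q^{(1)}+\dots+\bo x_n\bo Q^{(n)}\succeq 0 \, .
\]
Over the field of real Puiseux series, the valuations of its nonnegative solutions form a piecewise linear set, called a tropical spectrahedron. These sets were introduced by Allamigeon, Gaubert, and Skomra~\cite{AGS20}, and they link semidefinite programming with stochastic mean payoff games~\cite{AGS18}. The main result of~\cite{AGS20} (Theorems~5.17 and~5.18) assumes that the signed valuations $Q$ of the matrices satisfy a genericity condition. It identifies the tropical spectrahedron with an explicit set $\cS(Q)$, given by the principal tropical minors of order $1$ and $2$. That paper ends by asking which semilinear sets occur when genericity is dropped.

\subsection*{Main results}
Our first result gives the optimal form of the description by minors. For arbitrary $Q$, Theorem~\ref{th:sharp} computes the union and the intersection of the tropical spectrahedra defined by all lifts of $Q$. This yields an explicit \emph{necessary and sufficient} condition for the description to hold for every lift. The condition is strictly weaker than the hypothesis of~\cite{AGS20}. When it fails, $\cS(Q)$ need not be a tropical spectrahedron at all (Proposition~\ref{pr:notspec}), which settles a point left open in~\cite[Section~5.3]{AGS20}.

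We then turn to the characterization of the sets themselves. A subset of $\R^n$ is regular if it is the closure of its interior. Theorem~\ref{th:regular} shows that \emph{a set whose finite points form a nonempty regular set is a tropical spectrahedron if and only if it is a tropical Metzler spectrahedron}. Nothing is assumed about the signs or the valuations of the matrices. As a consequence, regular tropical spectrahedra can be recognized by an algorithm, and the bounded ones are characterized by a finite list of local models in each dimension (Corollary~\ref{co:regular}).

Our principal result (Theorem~\ref{th:undec}) shows that the general question has no effective answer. For every recursively enumerable set $E$ of positive integers, we construct tropically convex polytopes $\cP_\theta=\{x\in\R^n\colon Mx\le b+\theta c\}$ such that \emph{$\cP_\theta$ is a tropical spectrahedron if and only if $1/\theta\in E$}. Hence recognizing tropical spectrahedra is undecidable in some fixed dimension, and the size of the matrices needed to represent one has no computable bound (Corollary~\ref{co:undec}).

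The reason for the contrast is that a coordinate with constant valuation can store an auxiliary variable. For instance, the triangle $\cP=\{0\le 3x_2\le x_1\le 3\}$ is not a tropical spectrahedron, while $\cP\times\{0\}$ is one (Example~\ref{ex:triangle}).

\subsection*{Related work}
Tropicalizations of polytopes are understood without genericity~\cite{DY07}, and Yu described the tropical positive semidefinite cone by minors of order $2$~\cite{Yu15}. Jell, Scheiderer, and Yu showed that the tropicalization of any semialgebraic set is cut out by finitely many tropicalized valid inequalities~\cite{JSY22}. The closest earlier characterization is the tropical Helton--Nie theorem~\cite{AGS19}: the \emph{projections} of tropical spectrahedra are the tropically convex sets with closed semilinear strata. Thus every $\cP_\theta$ is such a projection. We borrow from~\cite{AGS19} the use of auxiliary variables and of Ovchinnikov's min--max representation~\cite{Ovc02}.

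Sets of points that are midpoints of one another go back to Reznick's mediated sets~\cite{Rez89}. They govern second-order cone representations of geometric means~\cite{Wan22,BM23}, and midpoint inequalities describe tropical pseudo-moment cones~\cite{BRSVY22}. Our Lemma~\ref{le:bases} is a real closed counterpart of a finiteness result of Hrushovski and Loeser over algebraically closed valued fields~\cite[Section~6.2]{HL16}. Section~\ref{se:step} is in the spirit of the undecidability of addition with unary predicates~\cite{Hal91}.

\subsection*{Organization of the paper}
Section~\ref{se:prelim} fixes the notation, and Section~\ref{se:sharp} treats the description by minors. Section~\ref{se:local} attaches a graded real matrix pencil to each cell of a tropical spectrahedron. This tool is applied to regular sets in Section~\ref{se:regular} and to undecidability in Section~\ref{se:undec}.

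\section{Preliminaries}\label{se:prelim}

\subsection{Valued fields}
Let $\K$ be the real closed field of series $\bo x=\sum c_\lambda t^\lambda$ with real coefficients, whose real exponents form a finite set or decrease to $-\infty$. The valuation $\val\bo x\in\T\coloneqq\R\cup\{-\infty\}$ is the largest exponent, and $\lc\bo x$ is its coefficient. The signed valuation records $\val\bo x$ together with the sign of $\bo x$. For a divisible ordered abelian group $\Gamma\supset\R$, let $\HH_\Gamma$ be the real closed field of Hahn series, whose exponents form a subset of $\Gamma$ with no infinite increasing sequence. We put $\HH\coloneqq\HH_\R$. In each of these fields, $\cO$ is the ring of elements of valuation at most $0$, and the \emph{residue} of such an element is its constant term.

\begin{theorem}[{\cite[Theorems~3.6 and~4.1]{AGS20}}]\label{th:qe}
The theory of real closed fields with a nontrivial convex valuation and an angular component is complete and eliminates quantifiers. In such a field, the valuation maps closed semialgebraic sets to closed sets.
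\end{theorem}

With $\lc$ as angular component, the inclusions $\K\subset\HH\subset\HH_\Gamma$ are therefore elementary. In particular, a semialgebraic set over $\K$ and its extension to $\HH$ have the same image under $\val$. Moreover, every subset of $\R^n$ that is definable with parameters in $\HH$ is \emph{semilinear}, that is, a finite union of relatively open polyhedra with rational normals.

\subsection{Tropical spectrahedra}
A \emph{tropical spectrahedron} is a set $\val\bo S\subset\T^n$, where $\bo S\subset\K^n_{\ge0}$ is a spectrahedron. It is \emph{tropically convex}: with $x$ and $x'$ it contains $\max(x,x'+\mu)$ for all $\mu\le0$. If $\bo S$ is a cone, then $\val\bo S$ is stable under maxima and under the addition of constants. Multiplying $\bo Q^{(0)}$ by a new variable $\bo x_0\ge0$ turns any $\bo S$ into a cone $\bo S^h$, its \emph{homogenization}, and $\val\bo S=\{x\colon(0,x)\in\val\bo S^h\}$ by~\cite[Lemma~5.3]{AGS20}.

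A \emph{midpoint inequality} on $\T^n$ has the form
\begin{equation}\label{eq:mid}
2x_k\le\max_{0\le l\le n}(\alpha_l+x_l)+\max_{0\le l\le n}(\beta_l+x_l) \, ,
\end{equation}
where $0\le k\le n$, $x_0\coloneqq0$, and $\alpha_l,\beta_l\in\T$. A \emph{tropical Metzler spectrahedron} is the solution set of finitely many midpoint inequalities. This agrees with the definition in~\cite{AGS19,AGS20}, as one sees by splitting the maximum on the smaller side of each inequality there. The next lemma is a version of~\cite[Proposition~5.7]{AGS20}.

\begin{lemma}\label{le:lift}
Every tropical Metzler spectrahedron is a tropical spectrahedron.
\end{lemma}
\begin{proof}
Replace~\eqref{eq:mid} by $\bo x_k^2\le(\sum_l t^{\alpha_l}\bo x_l)(\sum_l t^{\beta_l}\bo x_l)$ with $\bo x_0=1$. On $\K^n_{\ge0}$ this is a matrix inequality of size $2$. The valuation of a solution satisfies~\eqref{eq:mid}. Conversely, if $x$ satisfies~\eqref{eq:mid}, then $t^x\coloneqq(t^{x_1},\dots,t^{x_n})$ is a solution.
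\end{proof}

We write $[n]=\{1,\dots,n\}$, and $1_J$ is the indicator vector of $J$. Polytopes are convex polytopes in the ordinary sense. Piecewise affine functions are continuous and have finitely many pieces.

\section{The exact range of the description by minors}\label{se:sharp}

Let $Q=(Q^{(1)},\dots,Q^{(n)})$ be symmetric $m\times m$ matrices of signed tropical numbers. A \emph{lift} of $Q$ is a symmetric pencil $\bo Q(\bo x)=\sum_k\bo x_k\bo Q^{(k)}$ over $\K$ with these signed valuations. It defines $\bo S(\bo Q)=\{\bo x\in\K_{\ge0}^n\colon\bo Q(\bo x)\succeq0\}$. We split each entry as $\bo Q_{ij}=\bo Q_{ij}^+-\bo Q_{ij}^-$ according to the signs of its coefficients. For $\bo x\ge0$, the valuation of $\bo Q^\pm_{ij}(\bo x)$ is a max-plus linear form $Q_{ij}^\pm(x)$ in $x=\val\bo x$, which depends only on $Q$. The set $\cS(Q)$ of~\cite{AGS20} consists of the points $x\in\T^n$ such that $Q_{ii}^-(x)\le Q_{ii}^+(x)$ for all $i$ and, for all $i<j$,
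\[
2\max\bigl(Q_{ij}^+(x),Q_{ij}^-(x)\bigr)\le Q_{ii}^+(x)+Q_{jj}^+(x)\quad\text{or}\quad Q_{ij}^+(x)=Q_{ij}^-(x) \, .
\]
With a family of signs $\sigma=(\sigma_{ij})_{i<j}$ we associate the pairs of functions
\begin{equation}\label{eq:pairs}
(L,R)=(Q_{ii}^-,\,Q_{ii}^+)\quad\text{and}\quad
(L,R)=\Bigl(Q_{ij}^{\sigma_{ij}},\ \max\bigl(Q_{ij}^{-\sigma_{ij}},\tfrac12(Q_{ii}^++Q_{jj}^+)\bigr)\Bigr) \, .
\end{equation}
Let $\cR(Q)$ be the set of points $x\in\T^n$ with the following property. For every $\sigma$ there is $\eta\in\R^n$ such that each pair~\eqref{eq:pairs} with $L(x)\ne-\infty$ satisfies $L(x+\rho\eta)<R(x+\rho\eta)$ for all small $\rho>0$.

\begin{theorem}\label{th:sharp}
For every $Q$, as $\bo Q$ ranges over the lifts of $Q$,
\[
\bigcup_{\bo Q}\val\bo S(\bo Q)=\cS(Q)\qquad\text{and}\qquad\bigcap_{\bo Q}\val\bo S(\bo Q)=\cR(Q) \, .
\]
Hence $\val\bo S(\bo Q)=\cS(Q)$ for every lift if and only if $\cR(Q)=\cS(Q)$. Otherwise, $\val\bo S(\bo Q)$ is not determined by $Q$.
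\end{theorem}

\begin{proof}
We use two facts from~\cite[Lemmas~5.4 and~5.14]{AGS20}. First, a symmetric matrix with nonnegative diagonal and $(m-1)^2\bo A_{ij}^2\le\bo A_{ii}\bo A_{jj}$ for $i\ne j$ is positive semidefinite. Second, if one picks a point in each closed orthant of $\K^p$, then $0$ is a convex combination of these points.

The inclusion $\val\bo S(\bo Q)\subset\cS(Q)$ is part of~\cite[Lemma~5.19]{AGS20}. Conversely, let $x\in\cS(Q)$ and $\bo x=t^x$, and start with any lift. Whenever $i<j$ and $Q_{ij}^+(x)=Q_{ij}^-(x)$, multiply $\bo Q_{ij}^+$ by a positive series of valuation $0$ so that $\bo Q_{ij}(\bo x)=0$. Then multiply all the $\bo Q_{ii}^+$ by a large real number. By the first fact, the resulting lift is positive semidefinite at $\bo x$. This proves the first equality.

For the second, lift the pairs~\eqref{eq:pairs} to
\[
(\bo L,\bo R)=(\bo Q_{ii}^-,\,\bo Q_{ii}^+)\quad\text{and}\quad(\bo L,\bo R)=\Bigl(\bo Q_{ij}^{\sigma_{ij}},\ \bo Q_{ij}^{-\sigma_{ij}}+\sqrt{\bo Q_{ii}^+\bo Q_{jj}^+}\Bigr) \, .
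\]
Suppose that $\bo x\ge0$ has valuation $x$ and that $\lc\bo x_k=e^{\eta_k}$ whenever $\bo x_k\neq0$. Then $\val\bo L(\bo x)=L(x)$. If this number is finite, then $\log\lc\bo L(\bo x)$ differs from the directional derivative $L'(x;\eta)$ by an amount bounded in terms of the lift alone. The same holds for $R$.

Let $x\in\cR(Q)$ and fix a lift. Given $\sigma$, take $\eta$ as in the definition and put $\bo x^\sigma_k=e^{C\eta_k}t^{x_k}$. For a large real $C$, all pairs satisfy $2m\bo L\le\bo R$ at $\bo x^\sigma$. At this point we thus have
\[
\bo Q_{ii}\ge\tfrac12\bo Q_{ii}^+\ge0\quad\text{and}\quad\sigma_{ij}\bo Q_{ij}\le\tfrac1m\sqrt{\bo Q_{ii}\bo Q_{jj}} \, .
\]
Let $\bo A^\sigma$ be the symmetric matrix with the same diagonal as $\bo Q(\bo x^\sigma)$ and with $\bo A^\sigma_{ij}=\frac{\sigma_{ij}}m(\bo A^\sigma_{ii}\bo A^\sigma_{jj})^{1/2}$ for $i<j$. It is positive semidefinite. The matrix $\bo A^\sigma-\bo Q(\bo x^\sigma)$ has zero diagonal, and its entries above the diagonal lie in the orthant $\sigma$. By the second fact, some convex combination satisfies $\bo Q(\sum\bo\lambda_\sigma\bo x^\sigma)=\sum\bo\lambda_\sigma\bo A^\sigma\succeq0$. The point $\sum\bo\lambda_\sigma\bo x^\sigma$ has valuation $x$.

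Finally, suppose that $x\in\val\bo S(\bo Q)$ for every lift, and fix $\sigma$. Choose the lift in which the nonzero coefficients of the forms $\bo L$ are $3n$ times powers of $t$, and those of the other forms $\bo Q^\pm_{ij}$ are powers of $t$. Take $\bo x\in\bo S(\bo Q)$ with valuation $x$, and define $\eta$ from its leading coefficients as above. The minors of order $1$ and $2$ give $\bo L(\bo x)\le\bo R(\bo x)$, so $L(x)\le R(x)$. If these two numbers are equal and finite, then comparing leading coefficients gives $3ne^{L'(x;\eta)}\le2ne^{R'(x;\eta)}$, so $L'(x;\eta)<R'(x;\eta)$. Hence $x\in\cR(Q)$.
\end{proof}

\begin{example}
The hypotheses of~\cite[Theorem~5.17]{AGS20} imply $\cR(Q)=\cS(Q)$, by that theorem and ours. The converse fails. Let $Q$ be the signed valuation of $\bigl(\begin{smallmatrix}\bo x_1&\bo x_1-\bo x_2\\ \bo x_1-\bo x_2&\bo x_2\end{smallmatrix}\bigr)$. The directions $\eta=(0,1)$ and $\eta=(1,0)$ show that $\cR(Q)=\cS(Q)=\{x_1=x_2\}$. The earlier hypotheses would require the line $\{x\in\R^2\colon2\max(x_1,x_2)\le x_1+x_2\}$ to be regular.
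\end{example}

\section{Local structure of tropical spectrahedra}\label{se:local}

In this section we derive constraints that hold for every tropical spectrahedron, whatever the size of its matrices. By Theorem~\ref{th:qe}, we may work over $\HH$.

\subsection{Families of lattices}
A \emph{lattice} in a finite-dimensional vector space is the $\cO$-module spanned by a basis. A family $(\Lambda_w)_{w\in W}$ is \emph{definable} if the relation $\bo x\in\Lambda_w$ is given by a first-order formula with parameters in $\HH$ that does not use the angular component.

\begin{lemma}\label{le:bases}
Let $(\Lambda_w)_{w\in W}$ be a definable family of lattices in $\HH^r$, where $W\subset\R^n$ is semilinear. Then $W$ is a finite union of relatively open polyhedra, on each of which $\Lambda_w=\bigoplus_l\cO\,t^{g_l(w)}\bo e_l$ for a fixed basis $(\bo e_l)$ and affine functions $g_l$.
\end{lemma}

\begin{proof}
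For a basis $\bo e$ of $\HH^r$, let $W_{\bo e}$ be the set of $w$ such that $\Lambda_w$ is spanned by multiples of the vectors $\bo e_l$. This set and the exponents $g_l$ on it are definable, hence semilinear. So it suffices to show that finitely many sets $W_{\bo e}$ cover $W$.

Suppose not. By compactness, there are a divisible ordered group $\Gamma\supset\R$ and a point $w^*\in\Gamma^n$ that satisfies the linear conditions defining $W$, but not those defining any $W_{\bo e}$. As $\HH\subset\HH_\Gamma$ is elementary, our formula defines a lattice $\Lambda\coloneqq\Lambda_{w^*}$ in $\HH_\Gamma^r$ that is not spanned by multiples of any basis of $\HH^r$.

Column operations over $\cO$ give a basis $\bo b_1,\dots,\bo b_r$ of $\Lambda$ in Hermite form: the $i$th entry of $\bo b_j$ is zero for $i>j$, is a monomial $t^{\gamma_j}$ for $i=j$, and involves only exponents larger than $\gamma_i$ for $i<j$. If the last nonzero entry of a vector of $\Lambda$ is in position $i$, then this entry has valuation at most $\gamma_i$.

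Let $\chi\colon\Gamma\to\R$ be $\Q$-linear and zero on $\R$. The map $\tau\colon\sum c_\gamma t^\gamma\mapsto\sum c_\gamma e^{\chi(\gamma)}t^\gamma$ is an automorphism of the ordered field $\HH_\Gamma$ that preserves valuations and fixes $\HH$. Therefore it preserves $\Lambda$. The vector $e^{-\chi(\gamma_j)}\tau(\bo b_j)-\bo b_j$ lies in $\Lambda$, and for every $i$ its $i$th entry involves only exponents larger than $\gamma_i$. So it is zero, which means that $\chi(\gamma-\gamma_j)=0$ for every exponent $\gamma$ occurring in $\bo b_j$. Since $\chi$ is arbitrary, $\gamma-\gamma_j\in\R$. Thus $t^{-\gamma_j}\bo b_j\in\HH^r$ for all $j$, a contradiction.
\end{proof}

Fix a spectrahedral cone $\bo S\subset\HH^n_{\ge0}$. Put $\cS=\val\bo S$ and assume that $\cS^\circ\coloneqq\cS\cap\R^n$ is nonempty. Let $V$ be the span of $\bo S$, of dimension $r\le n$. Append the coordinates to the pencil as diagonal entries, and restrict the matrices to a complement of their common kernel on $V$. This gives
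\[
\bo S=\{\bo x\in V\colon\bo A(\bo x)\succeq0\} \, ,
\]
where $\bo A$ is a linear pencil, of size $m$ say, that is positive definite at some point of $\bo S$. For $w\in\cS^\circ$, put
\[
\bo S_w=\{\bo x\in\bo S\colon\val\bo x\le w\} \, ,\qquad B_w=\bo S_w-\bo S_w \, ,
\]
\[
\Lambda_w=\{\bo f\in\HH^m\colon\bo f^{\top}\bo A(\bo x)\bo f\in\cO\ \text{ for all }\bo x\in B_w\} \, .
\]
Both families are definable, and $B_w$ is the $\cO$-module spanned by $\bo S_w$.

\begin{lemma}\label{le:center}
The sets $B_w\subset V$ and $\Lambda_w\subset\HH^m$ are lattices. There is $\bo z\in\bo S$ with $\val\bo z=w$ such that the Gram matrix of $\bo A(\bo z)$ in any $\cO$-basis of $\Lambda_w$ has a positive definite residue.
\end{lemma}

\begin{proof}
The semialgebraic set $\bo X=\{\bo x\in\bo S\colon\bo x\le t^w\}$ is closed and bounded. It spans $V$ over $\HH$ and $B_w$ over $\cO$. Choose $r$ points of $\bo X$ whose determinant has maximal absolute value. By Cramer's rule they form an $\cO$-basis of $B_w$. Let $\bo z$ be their sum. For each $\bo x\in B_w$ there is a real $c>0$ with $c\bo z\pm\bo x\in\bo S$. It follows that $\val\bo z=w$, that $\bo A(\bo z)\succ0$, and that $\Lambda_w=\{\bo f\colon\bo f^\top\bo A(\bo z)\bo f\in\cO\}$. So $\Lambda_w$ is spanned by an orthonormal basis for $\bo A(\bo z)$. In any other $\cO$-basis the Gram matrix is $\bo P^\top\bo P$ with $\bo P\in\mathrm{GL}_m(\cO)$.
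\end{proof}

\begin{definition}
A \emph{cell} is a relatively open polyhedron $C\subset\cS^\circ$, together with bases $(\bo e_l)$ of $V$ and $(\bo f_i)$ of $\HH^m$ and affine functions $g_l,a_i$, such that for all $w\in C$,
\begin{equation}\label{eq:cell}
B_w=\bigoplus_{l=1}^r\cO\,t^{g_l(w)}\bo e_l\qquad\text{and}\qquad\Lambda_w=\bigoplus_{i=1}^m\cO\,t^{-a_i(w)/2}\bo f_i \, .
\end{equation}
For an affine function $g$ on $C$, we write $\nabla g$ for its linear part, a linear form on the direction space of $C$. The \emph{slopes} of $C$ are $\nabla g_1,\dots,\nabla g_r$, counted with multiplicity.
\end{definition}

By Lemma~\ref{le:bases}, finitely many cells cover $\cS^\circ$. A relatively open polyhedron contained in a cell is again a cell, with the restricted data.

\begin{lemma}\label{le:wall}
If the formula for $B_w$ in~\eqref{eq:cell} holds on a subset of $\cS^\circ$, then it holds on its closure in $\R^n$. If $C$ and $C'$ are cells, then there is a permutation $\pi$ such that every $g_l-g'_{\pi(l)}$ is constant on $\cl C\cap\cl C'$.
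\end{lemma}

\begin{proof}
We have $B_w\subset t^\delta B_{w'}$ whenever $\|w-w'\|_\infty\le\delta$. So at a point of the closure, each side of the formula lies in $t^\delta$ times the other, for every $\delta>0$. Both sides are lattices, hence they are equal.

Write $\bo e'_j=\sum_l\bo T_{lj}\bo e_l$, and choose $\pi$ maximizing $\sum_l\val\bo T_{l\pi(l)}$. For $w\in\cl C\cap\cl C'$, the matrix $(t^{g'_j(w)-g_l(w)}\bo T_{lj})$ lies in $\mathrm{GL}_r(\cO)$. The term of its determinant indexed by $\pi$ has the largest valuation, so all its factors have valuation $0$. Thus $g_l(w)-g'_{\pi(l)}(w)=\val\bo T_{l\pi(l)}$.
\end{proof}

\subsection{The residual pencil of a cell}
Let $C$ be a cell and $w\in C$. A point of $B_w$ can be written as $\bo x=\sum_l\bo y_lt^{g_l(w)}\bo e_l$ with $\bo y\in\cO^r$. Its \emph{normalized} matrix entries and coordinates,
\[
t^{-(a_i(w)+a_j(w))/2}\,\bo f_i^\top\bo A(\bo x)\bo f_j\qquad\text{and}\qquad t^{-w_k}\bo x_k \, ,
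\]
lie in $\cO$ (for the entries, use polarization). Their residues are real linear forms $\bar A_{ij}(y)$ and $\bar x_k(y)$ in the residue $y\in\R^r$ of $\bo y$.

In each normalized quantity, a nonzero coefficient of $\bo y_l$ is a fixed series times $t$ raised to an affine function of $w$. Its valuation is affine and nonpositive on the relatively open set $C$, so it is either zero everywhere or negative everywhere. Hence $\bar A$ and $\bar x$ do not depend on $w\in C$. They are also graded. Let $y_{[\gamma]}$ be obtained from $y$ by setting to zero the entries $y_l$ with $\nabla g_l\ne\gamma$. Let the \emph{block} $(\gamma,\gamma')$ of a matrix consist of its entries $(i,j)$ with $\nabla a_i=\gamma$ and $\nabla a_j=\gamma'$. Then
\begin{equation}\label{eq:graded}
\begin{gathered}
\text{the block $(\gamma,\gamma')$ of $\bar A(y)$ depends only on $y_{[(\gamma+\gamma')/2]}$,}\\
\text{and $\bar x_k(y)$ depends only on $y_{[\nabla w_k]}$.}
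\end{gathered}
\end{equation}
We say that $J\subset[n]$ \emph{can be raised} at $w$ if $w+\rho1_J\in\cS$ for all small $\rho>0$.

\begin{lemma}\label{le:raise}
A set $J$ can be raised at $w\in C$ if and only if there is $y\in\R^r$ with $\bar A(y)\succeq0$ and $J=\{k\colon\bar x_k(y)\ne0\}$. In particular, this property does not depend on $w\in C$.
\end{lemma}

\begin{proof}
If $\bo x\in\bo S$ has valuation $w+\rho1_J$, take for $y$ the residue associated with $t^{-\rho}\bo x\in\bo S_w$. Conversely, put $\bo x=\sum_ly_lt^{g_l(w)}\bo e_l$ and take $\bo z$ from Lemma~\ref{le:center}. For small $\rho>0$, the normalized matrix of $\bo z+t^\rho\bo x$ is $t^\rho\bar A(y)$ plus a matrix over $\cO$ with positive definite residue. Its normalized coordinates are $t^\rho\bar x_k(y)$ plus elements of valuation $0$. So this point lies in $\bo S$ and has valuation $w+\rho1_J$.
\end{proof}

\begin{lemma}\label{le:midpoint}
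For every $k\in[n]$, the form $\gamma=\nabla w_k$ is a slope of $C$. Moreover, either $\gamma$ is the midpoint of two distinct slopes of $C$, or the set $\{k'\colon\nabla w_{k'}=\gamma\}$ can be raised on $C$.
\end{lemma}

\begin{proof}
Lemma~\ref{le:center} gives $y$ with $\bar A(y)\succ0$ and $\bar x_{k'}(y)\ne0$ for all $k'$. By~\eqref{eq:graded}, all the forms $\nabla w_{k'}$ and $\nabla a_i$ are slopes. If $\gamma$ is not the midpoint of two distinct slopes, then $\bar A(y_{[\gamma]})$ consists only of the principal block $(\gamma,\gamma)$ of $\bar A(y)$, so it is positive semidefinite. Apply Lemma~\ref{le:raise} to $y_{[\gamma]}$.
\end{proof}

\begin{example}\label{ex:triangle}
Suppose that $\cP=\{0\le3x_2\le x_1\le3\}$ is a tropical spectrahedron, and homogenize. A one-dimensional cell in the edge $3x_2=x_1$ (with $x_0=0$) has at most three slopes, which must be $0$, $x_1$, and $x_1/3$. As $x_2$ cannot be raised, this contradicts Lemma~\ref{le:midpoint}. On the other hand, $\cP\times\{0\}$ is the image of the spectrahedron
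\[
\bo x_1\le t^3,\qquad\bo x_2\ge1,\qquad\bo x_2^2\le\bo y,\qquad\bo y^2\le\bo x_1\bo x_2,\qquad\text{where }\bo y\coloneqq t^2(\bo x_3-1) \, .
\]
\end{example}

\begin{proposition}\label{pr:notspec}
The set $\cS(Q)$ is not always a tropical spectrahedron.
\end{proposition}

\begin{proof}
Let $Q$ be the signed valuation of the block diagonal pencil in eight variables with blocks $\bo p-\bo q$, $\bo q-\bo p$, and $\bigl(\begin{smallmatrix}\bo u_i&\bo x_i+\bo p-\bo q\\ \bo x_i+\bo p-\bo q&\bo v_i\end{smallmatrix}\bigr)$ for $i=1,2$. Then
\[
\cS(Q)=\bigl\{p=q,\ \ x_i\le\max\bigl(p,\tfrac12(u_i+v_i)\bigr)\text{ for }i=1,2\bigr\} \, .
\]
Suppose that this is a tropical spectrahedron, and homogenize with a ninth coordinate $x_0$, which is unconstrained on $\cS^\circ$. Take a three-dimensional cell in the subspace $p=q=x_1=x_2=0$, $v_i=-u_i$. It has at most nine slopes, including the five nonzero forms $x_0,\pm u_1,\pm u_2$. The sets
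\[
J_1=\{x_1,u_1,v_1\},\ \ J_2=\{x_2,u_2,v_2\},\ \ J_3=\{p,q\},\ \ J_4=\{p,q,x_1\},\ \ J_5=\{p,q,x_2\}
\]
can be raised. Let $y^1,\dots,y^5$ be the vectors given by Lemma~\ref{le:raise}. The matrix $\bar A(y^s_{[0]})$ consists of the block $(0,0)$ of $\bar A(y^s)$ and of its \emph{cross blocks} $(\gamma,-\gamma)$ with $\gamma\ne0$. As $\bar A(y^s)\succeq0$, a cross block vanishes unless both $y^s_{[\gamma]}$ and $y^s_{[-\gamma]}$ are nonzero.

The vectors $y^3_{[0]},y^4_{[0]},y^5_{[0]}$ are independent, since their images under $\bar x$ are. This accounts for eight slopes. If a slope $\nabla w_k$ has multiplicity one and $k\notin J_s$, then $y^s_{[\nabla w_k]}=0$. So for $s\ge3$, at most one $\gamma\ne0$ has $y^s_{[\gamma]}\ne0$, and all cross blocks vanish. For $s=1,2$ some cross block is nonzero, since otherwise $y^s_{[0]}$ would allow us to raise $\{x_s\}$. Hence the slope $0$ has multiplicity four, and the only other slopes are $x_0,\pm u_1,\pm u_2$, each with multiplicity one. For $s=1,2$, the nonzero cross blocks are then exactly $(u_s,-u_s)$ and its transpose. So the five vectors $y^s_{[0]}$ are independent in a space of dimension four, which is absurd.
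\end{proof}

\section{Regular tropical spectrahedra}\label{se:regular}

We now remove all assumptions on the matrices, and assume instead that the set is regular.

\begin{theorem}\label{th:regular}
Let $\cS\subset\T^n$ be such that $\cS\cap\R^n$ is nonempty and regular. Then $\cS$ is a tropical spectrahedron if and only if it is a tropical Metzler spectrahedron.
\end{theorem}

One implication is Lemma~\ref{le:lift}. Homogenization preserves the hypothesis, so for the other we take a cone $\bo S$ as in Section~\ref{se:local}, with $\cS^\circ$ regular. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis.

\begin{lemma}\label{le:box}
For all $w\in\cS^\circ$ we have $B_w=\bigoplus_k\cO\,t^{w_k}\epsilon_k$.
\end{lemma}
\begin{proof}
If $w$ is interior, then $\cS$ contains the $n$ points $w-\rho1_{[n]\setminus\{k\}}$ for some $\rho>0$. Lift them to $\bo S_w$. The normalized coordinates of the lifts form a matrix whose residue is diagonal and invertible, which gives the formula at $w$. It extends to $\cS^\circ$ by Lemma~\ref{le:wall}.
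\end{proof}

We may therefore use cells with $\bo e_k=\epsilon_k$ and $g_k(w)=w_k$. On such a cell, $\bar x_k(y)=y_k$, and we write $\bar A(y)=\sum_ky_k\bar A^{(k)}$.

\begin{lemma}\label{le:dichotomy}
Let $C$ be such a cell and let $I\subset[n]$ be nonempty. Suppose that no nonempty subset of $I$ can be raised on $C$. Then some midpoint inequality not involving $x_0$ holds on $\cS^\circ$ and fails at $w+\eta$ whenever $w\in C$ and $I$ is the set of indices at which $\eta\in\R^n$ is maximal.
\end{lemma}

\begin{proof}
Let $E_\gamma\subset\R^m$ be the coordinate subspace indexed by the $i$ with $\nabla a_i=\gamma$. Put $N_\gamma=E_\gamma\cap\bigcap_{k\in I}\ker\bar A^{(k)}$, and let $M_\gamma$ be its orthogonal complement in $E_\gamma$. Some $M_\gamma$ is nonzero. Otherwise $\bar A^{(k)}=0$ for $k\in I$, and $\{k\}$ could be raised.

Suppose that for each $\gamma$ with $M_\gamma\neq0$ there is $y^\gamma$, supported in $I$, such that $\bar A(y^\gamma)$ is positive definite on $M_\gamma$. By~\eqref{eq:graded} we may take $y^\gamma=y^\gamma_{[\gamma]}$. Fix a Euclidean norm on linear forms and put $y=\sum_\gamma R^{\|\gamma\|^2}y^\gamma$ with $R>0$. The matrix $\bar A(y)$ annihilates every $N_\gamma$. Rescale each $E_\gamma$ by $R^{-\|\gamma\|^2/2}$. The block $(\gamma,\gamma')$ then becomes a fixed matrix times $R^{-\|\gamma-\gamma'\|^2/4}$. So for large $R$, the matrix $\bar A(y)$ is positive definite on $\bigoplus M_\gamma$. Thus $\bar A(y)\succeq0$ and $y\ne0$. By Lemma~\ref{le:raise} the support of $y$ can be raised, contrary to the hypothesis.

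Hence, for some $\gamma$, the span of the matrices $\bar A^{(l)}$ with $l\in I$ contains no matrix that is positive definite on $M_\gamma\ne0$. By separation, there are nonzero vectors $v_1,\dots,v_p\in M_\gamma$, with $p\ge1$, such that
\begin{equation}\label{eq:sep}
\sum_sv_s^\top\bar A^{(l)}v_s=0\qquad\text{for all }l\in I \, .
\end{equation}
As $v_1\notin N_\gamma$, we have $(\bar A^{(k)}v_1)_j\ne0$ for some $k\in I$ and some $j$. Fix $i_0$ with $\nabla a_{i_0}=\gamma$, and put $\bo v_s=\sum_i(v_s)_i\,t^{(a_{i_0}-a_i)/2}\bo f_i$. The exponents that occur here are constant on $C$. Consider the linear forms
\[
\sum_s\bo v_s^\top\bo A(\bo x)\bo v_s \, ,\qquad\bo f_j^\top\bo A(\bo x)\bo f_j \, ,\qquad\bo c(\bo x)=\bo v_1^\top\bo A(\bo x)\bo f_j \, ,
\]
and let $\alpha_l$, $\beta_l$, $\kappa_l$ be the respective valuations of their coefficients. On $\bo S$, the product of the first two forms is at least $\bo c^2$. So for $w\in\cS^\circ$, the number $2\val\bo c(\bo x)$ is at most $\max_l(\alpha_l+w_l)+\max_l(\beta_l+w_l)$ on $\bo S_w$, and hence on $B_w$. By Lemma~\ref{le:box} we may take $\bo x=t^{w_k}\epsilon_k$. This shows that
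\begin{equation}\label{eq:valid}
2(\kappa_k+x_k)\le\max_l(\alpha_l+x_l)+\max_l(\beta_l+x_l)\qquad\text{for all }x\in\cS^\circ \, .
\end{equation}

Now let $w\in C$. Normalized entries lie in $\cO$, so $\alpha_l+w_l\le a_{i_0}(w)$ and $\beta_l+w_l\le a_j(w)$ for all $l$. The first inequality is strict for $l\in I$, by~\eqref{eq:sep}. The choice of $k$ and $j$ gives $2(\kappa_k+w_k)=a_{i_0}(w)+a_j(w)$. At $x=w+\eta$, the left side of~\eqref{eq:valid} is therefore $a_{i_0}(w)+a_j(w)+2\max\eta$, and the right side is smaller.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regular}]
Cover $\cS^\circ$ by finitely many cells, and take one inequality for each pair $(C,I)$ to which Lemma~\ref{le:dichotomy} applies. These inequalities define a set $\cM\subset\T^n$ containing $\cS^\circ$.

Let $x\in\R^n\setminus\cS$. The set $\cS^\circ$ is closed and stable under maxima and the addition of constants, so it has a largest point $w\le x$. Let $I$ be the set of indices at which $x-w\neq0$ is maximal. By the maximality of $w$, no nonempty subset of $I$ can be raised at $w$. Hence $x\notin\cM$, and $\cM\cap\R^n=\cS^\circ$.

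Both $\cM$ and $\cS$ are closed in $\T^n$. A point $x$ of either set is the limit, as $\mu\to-\infty$, of the finite points $\max(x,w+\mu)$ of the same set, where $w\in\cS^\circ$ is fixed. So $\cM=\cS$.
\end{proof}

\begin{corollary}\label{co:regular}
Let $X\subset\R^n$ be nonempty and regular.
\begin{enumerate}
\item[(a)] If $X$ is bounded, then it is a tropical spectrahedron if and only if it is tropically convex and, for every $w\in X$, the set $X-w$ is defined near $0$ by inequalities from the finite list
\[
2\eta_k\le\max_{l\in J}\eta_l+\max_{l\in J'}\eta_l\qquad\bigl(0\le k\le n,\ \ \emptyset\ne J,J'\subset\{0,\dots,n\},\ \ \eta_0\coloneqq0\bigr) \, .
\]
\item[(b)] If $X$ is semilinear and given by rational data, then one can decide whether it is the set of finite points of a tropical spectrahedron.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Necessity follows from Theorem~\ref{th:regular} by localizing~\eqref{eq:mid}. Conversely, the cone $\hat X=\{(\mu,x+\mu)\colon x\in X,\ \mu\in\R\}$ is stable under maxima. Given $w\in\hat X$, choose $\delta>0$ such that the local description of $\hat X-w$ is correct when $\max\eta-\min\eta\le\delta$. For any $\eta$, put $\eta'_l=\max(\eta_l,\max\eta-\delta)$. If $w+\eta\in\hat X$, then $w+\eta'\in\hat X$, so each local inequality gives $2\eta_k\le\max_J\eta'+\max_{J'}\eta'$. These are midpoint inequalities that hold on all of $X$ and define it near $w$. By compactness, finitely many such inequalities define a set $\cM\subset\T^n$ in which $X$ is open and closed. As $\cM$ is tropically convex, it is connected. Hence $\cM=X$.

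(b) By Theorem~\ref{th:regular}, we must decide whether finitely many of the midpoint inequalities valid on $X$ define $X$ in $\R^n$. By logical compactness, this fails exactly when some point $x^*$ over an ordered extension field of $\R$ satisfies all of them, but not the formula defining $X$. Only the signs of real affine functions at $x^*$ matter here. The real span of $1,x_1^*,\dots,x_n^*$ is a finite-dimensional totally ordered real vector space, so its order is lexicographic. We may therefore assume that $x_k^*=p_k(\varepsilon)/p_0(\varepsilon)$, where the $p_k$ are real polynomials of degree at most $n$ and $\varepsilon$ is a positive infinitesimal. The existence of such polynomials is a first-order sentence over the real field, which Tarski's algorithm decides.
\end{proof}

\section{Undecidability}\label{se:undec}

This section shows that Corollary~\ref{co:regular} has no analogue for sets with empty interior.

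\begin{theorem}\label{th:undec}
Let $E$ be a recursively enumerable set of positive integers. There are a rational matrix $M$ and rational vectors $b,c$ such that, for every $\theta\in(0,1]$, the set $\cP_\theta=\{x\in\R^n\colon Mx\le b+\theta c\}$ is a tropically convex polytope, and
\[
\cP_\theta\text{ is a tropical spectrahedron}\iff1/\theta\in E \, .
\]
\end{theorem}

We first encode $E$ by step functions, and then by piecewise affine functions with prescribed gradients. These functions will be the auxiliary variables stored in the constant coordinates of $\cP_\theta$.

\subsection{Step systems}\label{se:step}
A \emph{step function} is a function $[0,4)\to\{0,1\}$ that is right-continuous and has finitely many jumps. A \emph{step system} consists of finitely many unknown step functions and finitely many constraints. Each constraint is a Boolean condition on the values of the unknowns, of one of three kinds:
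\begin{enumerate}
\item[(S1)] on their values at $x$, for all $x$ in a given nonempty interval $[a,b)$;
\item[(S2)] on their values at $x$, $y$, and $x+y$, for all $x,y\in[0,2)$;
\item[(S3)] on their values at $x$ and $2x$, for all $x\in[0,2)$.
\end{enumerate}
By right-continuity, a constraint that holds almost everywhere holds everywhere.

\begin{lemma}\label{le:step}
There is a step system, in which $\theta\in(0,1]$ occurs only as an endpoint of intervals and all other endpoints are integers, that is solvable if and only if $1/\theta\in E$.
\end{lemma}

\begin{proof}
Using (S1), we force one unknown $K$ to be the indicator of $[0,1)$. We represent a positive integer by two unknowns $T,P$ and a function $\iota$ with values in $\Z/4\Z$, coded by two more unknowns. The constraints are:
\begin{enumerate}
\item[(i)] $T(x+y)\le T(x)$, and $T=0$ on $[1,4)$;
\item[(ii)] if $P(x)=P(2x)$, then $T(x)=1$;
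\item[(iii)] if $T(x)=1$, then $\iota(x)=0$; if $T(x)=T(y)=1$ and $T(x+y)=0$, then $\iota(x+y)=1$;
\item[(iv)] $\iota(x+y)-\iota(x)-\iota(y)\in\{0,1\}$;
\item[(v)] if $T(y)=K(x)=1$ and $K(x+y)=0$, then $\iota(x+y)\ne\iota(x)$.
\end{enumerate}
By (i), $T$ is the indicator of $[0,a)$ with $0\le a\le1$. Constraint (ii) at $x=0$ gives $a>0$.

We claim that $\iota=j\bmod4$ on $[ja,(j+1)a)\cap[0,2)$. For $j=0,1$ this is (iii). Assume it for some $j\ge1$, and let $z<2$ lie in the next interval. Apply (iv) with $x+y=z$. Taking $y=a$ gives $\iota(z)\in\{j+1,j+2\}$, and taking $y$ slightly smaller than $a$ gives $\iota(z)\in\{j,j+1\}$. This proves the claim.

By (v), $\iota$ jumps at $1$, so $a=1/N$ for a positive integer $N$. Conversely, every $N$ is represented: take $a=1/N$, $\iota(x)=\lfloor Nx\rfloor\bmod4$, $P=0$ on $[0,a)$, and $P(x)=\lfloor\log_2(Nx)\rfloor\bmod2$ for $x\ge a$.

Three relations between represented integers can be imposed.
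\begin{itemize}
\item The relation $1/N=\theta$, and likewise $N=1$: require $T=1$ on $[0,\theta)$ and $T=0$ on $[\theta,4)$.
\item The relation $1/N''=1/N+1/N'$: require $T''(x+y)=T(x)$ whenever $T(x)=T'(y)$.
\item The relation $N''=N+N'$: require $\iota''-\iota-\iota'\in\{0,1\}$ on $[0,2)$.
\end{itemize}
The first two are immediate. The third constraint holds if $N''=N+N'$. Conversely, the function $d(x)=\lfloor N''x\rfloor-\lfloor Nx\rfloor-\lfloor N'x\rfloor$ starts at $0$, and its jumps lie between $-2$ and $1$. If it stays in $\{0,1\}$ modulo $4$, then it stays in $\{0,1\}$. Its left limit at $1$ is $d(1)+1$, so $N''-N-N'=d(1)=0$.

These relations express squaring, because $N'=N^2$ is equivalent to $\frac1N=\frac1{N+1}+\frac1{N'+N}$. They then express products, because $(N+N')^2=N^2+N'^2+2NN'$. By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat93}, $E$ is the set of first coordinates $N_0$ of the positive integer solutions of an equation between two polynomials with positive integer coefficients. We encode this equation and add the relation $1/N_0=\theta$.
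\end{proof}

\subsection{Gradient systems}
Let $\Omega=[-4,4]^2$. A \emph{gradient system} consists of finite sets $U_1,\dots,U_h\subset\Z^2$ and finitely many \emph{clauses} $(R_s,G_s)$. Here $R_s\subset\Omega$ is an axis-parallel rectangle with nonempty interior, and $G_s$ is a nonempty set of pairs $(j,g)$ with $g\in U_j$. A \emph{solution} is a family of piecewise affine functions $\phi_1,\dots,\phi_h\colon\Omega\to\R$, with gradients in $U_1,\dots,U_h$ respectively, such that at almost every point of each $R_s$ we have $\nabla\phi_j=g$ for some $(j,g)\in G_s$.

If all the $U_j$ have at least two elements, a clause can exclude any given tuple of gradients on a rectangle. So clauses can express any condition on $(\nabla\phi_1,\dots,\nabla\phi_h)$ on a rectangle.

\begin{lemma}\label{le:gradient}
There is a gradient system, in which $\theta\in(0,1]$ occurs only as the position of sides of rectangles and all other sides are at integer positions, that is solvable if and only if $1/\theta\in E$.
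\end{lemma}

\begin{proof}
For each unknown $\beta$ of Lemma~\ref{le:step} and each $(p,q)\in\{(1,0),(0,1),(1,1),(1,2)\}$, introduce a function $\phi$. Put $\ell(x,y)=p\max(x,0)+q\max(y,0)$, and require $\nabla\phi\in\{0,\nabla\ell\}$ on each quadrant of $\Omega$. This forces $\phi(x,y)=\phi(\max(x,0),\max(y,0))$, and it forces $\phi$ to be constant on the level segments of $\ell$ in the first quadrant. So the requirement holds exactly when $\phi=\Phi\circ\ell$, where $\Phi$ is piecewise affine and its right derivative $\beta_{pq}$ takes values in $\{0,1\}$. Wherever $\nabla\ell\ne0$, the gradient of $\phi$ determines $\beta_{pq}(\ell)$.

We require $\beta_{10}(x)=\beta_{11}(x)=\beta_{12}(x)$ on $[0,4]\times[-4,0]$, and $\beta_{01}(y)=\beta_{11}(y)$ on $[-4,0]\times[0,4]$. The four functions then agree on $[0,4)$, and their common restriction is an arbitrary step function $\beta$. We impose (S1) on $[a,b]\times[-4,0]$ using $\beta_{10}(x)$. We impose (S2) on $[0,2]^2$ using $\beta_{10}(x)$, $\beta_{01}(y)$, and $\beta_{11}(x+y)$. We impose (S3) on $[-4,0]\times[0,2]$ using $\beta_{11}(y)$ and $\beta_{12}(2y)$.
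\end{proof}

\subsection{The polytope of a gradient system}
Fix a gradient system. We add the clauses $(\Omega,\{j\}\times U_j)$ for $j\in[h]$. We also multiply $\phi_j$ and its allowed gradients by $B^j$, for a large integer $B$, so that
\begin{equation}\label{eq:sums}
(g_1,\dots,g_h)\mapsto g_1+\dots+g_h\quad\text{is injective on }U_1\times\dots\times U_h \, .
\end{equation}
Neither step affects solvability. Let $\cN$ be the finite set of primitive vectors of $\Z^2$ that are parallel to an axis or to the difference of two distinct elements of one $U_j$.

Take variables $\xi_1,\xi_2,\xi_3$. We regard $(\xi_1,\xi_2)$ as coordinates on $\Omega$, and vectors of $\Z^2$ as linear forms in $\xi_1,\xi_2$. Let $D$ be a multiple of $8$. Let $\Delta$ be the set of linear forms with coefficients in $\frac1D\Z$ that lie in the simplex with vertices $0,\xi_1,\xi_2,\xi_3$, and let $o=\frac14(\xi_1+\xi_2+\xi_3)$. We identify each pair $(j,g)$, where $g\in U_j$, with the form
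\[
o+\tfrac2D(g+j\xi_3) \, ,
\]
which we call a \emph{candidate}. Thus each $G_s$ is a set of candidates. Let $H$ be $\Delta$ without the candidates, and put $o'=o+\xi_3/D$.

\begin{lemma}\label{le:H}
If $D$ is large enough, then $H$ has the following properties.
\begin{enumerate}
\item[(a)] It contains $o'$, $2\gamma-o'$, $3o-2\gamma$, and $\gamma+\nu/D$, for all candidates $\gamma$ and all $\nu\in\cN$.
\item[(b)] Each of its elements other than the four vertices is the midpoint of two distinct elements of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a form odd if one of its coefficients is not in $\frac2D\Z$. Candidates are not odd. The forms in (a) are within $O(1/D)$ of $o$, so they lie in $\Delta$. They are odd, except for $3o-2\gamma$, which is not a candidate because its $\xi_3$-coefficient is less than $1/4$.

An element $a$ as in (b) has two positive barycentric coordinates. Let $\delta$ be $1/D$ times the difference of the corresponding vertices. Then $a\pm\delta\in\Delta$. If one of these forms is a candidate, then $a$ is odd and close to $o$, so $a\pm2\delta\in H$.
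\end{proof}

Fix such a $D$. For each clause $s$ and each $i\in[(h+1)^2]$, take a new variable $u_{s,i}$ and put
\[
f_{s,i}=\tfrac34o+\tfrac14u_{s,i} \, ,\qquad c_{s,i,\gamma}=2f_{s,i}-\gamma=\tfrac12(3o-2\gamma)+\tfrac12u_{s,i}\quad(\gamma\in G_s) \, .
\]
Let $\cF$ consist of the forms $c_{s,i,\gamma}$ and of the elements of $H$ other than the vertices. Put $k=|\cF|+h$. For each $a\in\cF$ and each $i\in[(k+1)^2]$, take a new variable $v_{a,i}$. We collect all variables in $\omega=(\xi,u,v)\in\R^d$.

Write $R_s=\{\lambda_{s,1},\dots,\lambda_{s,4}\le0\}$, where each $\lambda_{s,e}$ is $\pm\xi_1$ or $\pm\xi_2$ plus a constant. Define the concave functions
\[
F_{s,i}=f_{s,i}-\tfrac1{2D}\max(0,\lambda_{s,1},\dots,\lambda_{s,4}) \, ,\qquad F_{a,i}=\tfrac12(a+v_{a,i}) \, .
\]
Let $\cI$ be the set of all the indices $(s,i)$ and $(a,i)$. The polytope of the system is
\[
\cP=\bigl\{(\omega,x,z)\in[-4,4]^d\times\R^{\cI}\times\R^k\colon\ z=0,\ \ -5\le x_\tau\le F_\tau(\omega)\text{ for all }\tau\in\cI\bigr\} \, .
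\]
It lies in dimension $n=d+|\cI|+k$. Note that $F_\tau>-5$ on the cube $[-4,4]^d$. Each linear inequality defining $\cP$ bounds a coordinate, either from below by a constant, or from above by an affine function whose linear coefficients are nonnegative and sum to at most $1$. Hence $\cP$ is tropically convex.

The next two propositions show that $\cP$ is a tropical spectrahedron exactly when the system is solvable. The coordinates $z$ leave room for $k$ additional slopes. The functions $F_{a,i}$ force $|\cF|$ of them, and the functions $F_{s,i}$ force the remaining $h$ to satisfy the clauses.

\begin{proposition}\label{pr:if}
If the gradient system has a solution, then $\cP$ is a tropical spectrahedron.
\end{proposition}

\begin{proof}
Take $k$ auxiliary variables $y_a$ ($a\in\cF$) and $\eta_j$ ($j\in[h]$). Their \emph{reference values} are $a(\omega)$ and $\psi_j(\omega)\coloneqq o+\frac2D(\phi_j+j\xi_3)$, respectively. If $a$ is $0$ or a coordinate of $\omega$, then $y_a$ stands for $a(\omega)$. For a real $\kappa$, we write $y_{a+\kappa}$ for $y_a+\kappa$.

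We impose $\omega\in[-4,4]^d$, $x\ge-5$, and $y,\eta\le L$, where $L$ bounds all reference values on the cube. These bounds are midpoint inequalities. We add four families of midpoint inequalities, whose right sides are nondecreasing in $y$ and $\eta$. Lemma~\ref{le:H}(a) ensures that all the variables used below exist.

(1) For $a\in\cF$, write $a=\frac12(a'+a'')$ with $a'\ne a''$, using Lemma~\ref{le:H}(b) or the last expression for $c_{s,i,\gamma}$. Impose $2y_a\le y_{a'}+y_{a''}$. These inequalities imply $y_a\le a(\omega)$ for all $a$. Otherwise $\max_a(y_a-a(\omega))$ would be positive, and every maximizer would be the midpoint of two distinct maximizers, which is impossible in a finite set.

(2) By Ovchinnikov's theorem~\cite{Ovc02}, a piecewise affine function on a convex domain is a minimum of maxima of its affine pieces. Write $2\psi_j-o'=\min_\Pi\max_{a\in\Pi}a$ in this way. The pieces have linear parts $2\gamma-o'$ with $\gamma$ a candidate. Impose $2\eta_j\le y_{o'}+\max_{a\in\Pi}y_a$ for each $\Pi$. Together with (1), this implies $\eta_j\le\psi_j(\omega)$.

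(3) Impose $2x_{a,i}\le y_a+v_{a,i}$. At the reference values, the right side is $2F_{a,i}$.

(4) Fix $(s,i)$. For one $\gamma\in G_s$ and for $e=1,\dots,4$, impose
\[
2x_{s,i}\le y_{c_{s,i,\gamma}}+y_{\gamma-\lambda_{s,e}/D} \, .
\]
At the reference values, the right side is $2f_{s,i}-\lambda_{s,e}/D$. Next, cut $R_s$ by the lines on which two affine pieces of one function $\phi_j$ agree. Each resulting polygon has the form $Z=\{\mu_1,\dots,\mu_p\le0\}$, where the $\mu_e$ are affine with linear parts in $\cN$. Every $\phi_j$ is affine on $Z$. So clause $s$ provides $j$, $\gamma\in G_s$, and $\kappa\in\R$ such that $\psi_j=\gamma+\kappa$ whenever $(\xi_1,\xi_2)\in Z$. Impose
\[
2x_{s,i}\le y_{c_{s,i,\gamma}}+\max\bigl(\eta_j-\kappa,\ y_{\gamma+\mu_1/D},\dots,y_{\gamma+\mu_p/D}\bigr) \, .
\]
At the reference values, the right side equals $2f_{s,i}$ if $(\xi_1,\xi_2)\in Z$, and is larger otherwise. Hence the minimum of all the right sides in (4) is then $2F_{s,i}$.

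The system therefore implies $x\le F(\omega)$. Conversely, every $(\omega,x)$ with $(\omega,x,0)\in\cP$ extends to a solution by the reference values. Lift the system to a spectrahedron by Lemma~\ref{le:lift}. Replace each of the $k$ auxiliary coordinates $\bo y$ by $\bo z=1+t^{-L}\bo y$. This is an invertible affine change of variables, so the image is a spectrahedron. As $\bo y\ge0$ and $\val\bo y\le L$, we have $\bo z>0$ and $\val\bo z=0$. The image of the new spectrahedron under $\val$ is $\cP$.
\end{proof}

\begin{proposition}\label{pr:onlyif}
If $\cP$ is a tropical spectrahedron, then the gradient system has a solution.
\end{proposition}

\begin{proof}
Homogenize, and apply Section~\ref{se:local} to the resulting cone in dimension $n+1$. For $\omega$ in the cube, the point $w(\omega)=(0,\omega,F(\omega),0)$ lies in $\cS^\circ$. Cut the open cube by finitely many hyperplanes, including the hyperplanes $\lambda_{s,e}=0$, so that $w$ maps each open chamber affinely into a cell. The image of a chamber is then itself a cell. We view its slopes as a multiset $\cG$ of at most $n+1$ linear forms in $\omega$.

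Fix a chamber. By Lemma~\ref{le:midpoint}, $\cG$ contains the \emph{visible} forms: $0$, the $d$ coordinates of $\omega$, and the linear parts $\nabla F_\tau$. These $1+d+|\cI|$ forms are distinct, so $\cG$ has at most $k$ other members. The coordinate $x_\tau$ is the only one with linear part $\nabla F_\tau$, and it cannot be raised. By the same lemma, each $\nabla F_\tau$ is the midpoint of two distinct members of $\cG$.

\emph{Step 1: $\cG$ contains $\cF$.} Call the members of $\cG$ that are not visible \emph{extra}. Let $a\in\cF$. Since $(k+1)^2>k^2+2k$, there is an index $i$ such that $a+v_{a,i}$ is not a sum of two extra forms, and $v_{a,i}$ occurs in no extra form that involves at most two $v$-variables.

Write $a+v_{a,i}=p+p'$ with distinct $p,p'\in\cG$ and $p'$ visible. A visible form involves at most one $v$-variable, so $p$ involves at most two. Hence $p$ is visible or does not involve $v_{a,i}$. The only visible forms involving $v_{a,i}$ are $v_{a,i}$ and $F_{a,i}$, with coefficients $1$ and $\frac12$. As $p\ne p'$, one of $p,p'$ is $v_{a,i}$. The other is $a$.

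\emph{Step 2: if the chamber lies over $R_s$, then $\cG$ meets $G_s$.} Call a form \emph{known} if it is visible or lies in $\cF$, and call the other members of $\cG$ \emph{free}. No form of $\cF$ is visible, so Step~1 leaves at most $h$ free forms. As before, there is an index $i$ such that $2f_{s,i}$ is not a sum of two free forms, and $u_{s,i}$ occurs in no free form that involves at most two $u$-variables.

On our chamber $\nabla F_{s,i}=f_{s,i}$, so $2f_{s,i}=p+p'$ with distinct $p,p'\in\cG$ and $p'$ known. A known form involves at most one $u$-variable. Hence $p$ is known or does not involve $u_{s,i}$. The known forms involving $u_{s,i}$ are:
\begin{itemize}
\item $u_{s,i}$ itself, with coefficient $1$;
\item the forms $c_{s,i,\gamma}$, with coefficient $\frac12$;
\item $f_{s,i}$ and the forms $F_{a,i'}$ with $a=c_{s,i,\gamma}$, with coefficient $\frac14$.
\end{itemize}
The coefficients of $u_{s,i}$ in $p$ and $p'$ add up to $\frac12$. They are not both $\frac14$, because a sum of two distinct forms of the last kind involves a $v$-variable. So one of $p,p'$ is some $c_{s,i,\gamma}$, and the other is $\gamma\in G_s$.

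Apply this to the clauses $(\Omega,\{j\}\times U_j)$. Candidates are not known forms, so all $n+1$ slopes are now accounted for. Thus $\cG$ consists of the known forms, once each, and of exactly one candidate $\gamma_j=(j,g_j)$ for each $j\in[h]$. The tuple $(g_1,\dots,g_h)$ satisfies every clause over whose rectangle the chamber lies.

\emph{Step 3: each $g_j$ is a gradient.} Let two chambers, with tuples $(g_j)$ and $(g'_j)$, share a facet on which the nonzero linear form $\nu$ is constant. By Lemma~\ref{le:wall}, their multisets of slopes agree modulo $\R\nu$. Their known forms agree one by one modulo $\R\nu$, since $F$ is continuous. Hence the multisets $\{\gamma_j\}$ and $\{\gamma'_j\}$ agree modulo $\R\nu$.

Suppose that the two tuples differ. Then $\sum_j(g_j-g_j')$ lies in $\R\nu$, and it is nonzero by~\eqref{eq:sums}. So $\nu$ involves only $\xi_1$ and $\xi_2$. The coefficients of $\xi_3$ now show that $\gamma_j$ must be matched with $\gamma'_j$. In all cases, $g_j-g'_j\in\R\nu$ for every $j$.

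Thus the piecewise constant $1$-form $g_j$ has the same tangential part on both sides of every facet. It is therefore closed in the sense of distributions. Since the cube is convex, it is the differential of a Lipschitz function $\phi_j$, which is affine on each chamber. As $g_j$ involves only $\xi_1$ and $\xi_2$, so does $\phi_j$. By Step~2, the functions $\phi_1,\dots,\phi_h$ solve the system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undec}]
Let $\cP_\theta$ be the polytope of the system in Lemma~\ref{le:gradient}. The parameter enters only through the constant terms of the functions $\lambda_{s,e}$, so $\cP_\theta$ has the stated form. Propositions~\ref{pr:if} and~\ref{pr:onlyif} give the equivalence.
\end{proof}

\begin{corollary}\label{co:undec}
There is an integer $n$ such that deciding whether a rational polytope in $\R^n$ is a tropical spectrahedron is equivalent to the halting problem. For the polytopes that are tropical spectrahedra, the least size of the defining matrices is not bounded by any computable function of the description of the polytope.
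\end{corollary}

\begin{proof}
Taking for $E$ the halting set in Theorem~\ref{th:undec} gives one reduction. For the other, fix a size $m$. The statement that a given rational polytope is the image of a spectrahedron defined by matrices of size $m$ is a first-order formula whose only parameter is the element $1$ of the value group. By quantifier elimination, it has the same truth value for all positive values of this parameter, so it is equivalent to a sentence. The theory in Theorem~\ref{th:qe} is complete and recursively axiomatized, hence decidable. Letting $m$ grow shows that the problem is recursively enumerable. A computable bound on $m$ would make it decidable.
\end{proof}

\section{Concluding remarks}
The description by tropical minors holds for all lifts exactly when $\cR(Q)=\cS(Q)$. Regular tropical spectrahedra are Metzler, while the class of all tropical spectrahedra admits no decidable characterization. Two questions remain. Our construction uses a very large dimension, and we do not know the smallest one in which recognition is undecidable. We also do not know whether the local criterion of Corollary~\ref{co:regular}(a) extends to unbounded regular semilinear sets.

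\begin{thebibliography}{BRSVY22}

\bibitem[AGS18]{AGS18} X.~Allamigeon, S.~Gaubert, and M.~Skomra. Solving generic nonarchimedean semidefinite programs using stochastic game algorithms. \emph{J. Symbolic Comput.}, 85:25--54, 2018.

\bibitem[AGS19]{AGS19} X.~Allamigeon, S.~Gaubert, and M.~Skomra. The tropical analogue of the Helton--Nie conjecture is true. \emph{J. Symbolic Comput.}, 91:129--148, 2019.

\bibitem[AGS20]{AGS20} X.~Allamigeon, S.~Gaubert, and M.~Skomra. Tropical spectrahedra. \emph{Discrete Comput. Geom.}, 63:507--548, 2020. Numbering follows arXiv:1610.06746, version of February 2020.

\bibitem[BM23]{BM23} V.~Blanco and M.~Mart\'inez-Ant\'on. On minimal extended representations of generalized power cones. arXiv:2311.10470, 2023.

\bibitem[BRSVY22]{BRSVY22} G.~Blekherman, F.~Rinc\'on, R.~Sinn, C.~Vinzant, and J.~Yu. Moments, sums of squares, and tropicalization. arXiv:2203.06291, 2022.

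\bibitem[DY07]{DY07} M.~Develin and J.~Yu. Tropical polytopes and cellular resolutions. \emph{Experiment. Math.}, 16:277--291, 2007.

\bibitem[Hal91]{Hal91} J.~Y. Halpern. Presburger arithmetic with unary predicates is $\Pi^1_1$ complete. \emph{J. Symbolic Logic}, 56:637--642, 1991.

\bibitem[HL16]{HL16} E.~Hrushovski and F.~Loeser. \emph{Non-archimedean tame topology and stably dominated types}. Ann. of Math. Stud. 192. Princeton University Press, 2016.

\bibitem[JSY22]{JSY22} P.~Jell, C.~Scheiderer, and J.~Yu. Real tropicalization and analytification of semialgebraic sets. \emph{Int. Math. Res. Not.}, 2022(2):928--958, 2022.

\bibitem[Mat93]{Mat93} Yu.~V. Matiyasevich. \emph{Hilbert's tenth problem}. MIT Press, 1993.

\bibitem[Ovc02]{Ovc02} S.~Ovchinnikov. Max--min representation of piecewise linear functions. \emph{Beitr\"age Algebra Geom.}, 43:297--302, 2002.

\bibitem[Rez89]{Rez89} B.~Reznick. Forms derived from the arithmetic-geometric inequality. \emph{Math. Ann.}, 283:431--464, 1989.

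\bibitem[Wan22]{Wan22} J.~Wang. Weighted geometric mean, minimum mediated set, and optimal simple second-order cone representation. arXiv:2206.05924, 2022.

\bibitem[Yu15]{Yu15} J.~Yu. Tropicalizing the positive semidefinite cone. \emph{Proc. Amer. Math. Soc.}, 143:1891--1895, 2015.

\end{thebibliography}

\end{document}
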